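\documentclass[10pt]{article}

\usepackage[a4paper,DIV=10]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\te}{\theta}
\newcommand{\Sig}{\Sigma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\LARGE\bfseries\sffamily A short proof of the Kesten--Stadlbauer criterion\\[2mm] for amenability}\\
\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
\noindent\small\textbf{Abstract.} Stadlbauer proved that a transitive extension of a topological Markov chain with big images and preimages by a non-amenable group has strictly smaller Gurevi\v{c} pressure than its base. We give a one-page proof of this theorem, for countable alphabets and under the original hypotheses. It consists of one application of the mean ergodic theorem to the Gibbs measure of the base, followed by a submultiplicativity estimate. We also include a brief proof of the companion theorem on symmetric extensions by amenable groups.

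\medskip
\noindent\textbf{Keywords.} Amenability, Group extension, Gurevi\v{c} pressure, Gibbs measure, Ergodic theorem\\
\textbf{MSC 2020.} 37D35, 37A50, 43A07
\end{quote}

\section{Introduction and statement of main results}

By a theorem of Kesten (\cite{Kesten:a,Kesten:b}), the return probabilities of a non-degenerate symmetric random walk on a countable group decay exponentially exactly when the group is not amenable. Brooks (\cite{Brooks}) found an analogue for the Laplacian on Riemannian covers. Stadlbauer (\cite{Stadlbauer}) connected the two by allowing the increments of the walk to be driven by a topological Markov chain $(\Sig_A,\te)$ with a potential $\varphi$. The walk is then replaced by the skew product
\[ T:\Sig_A\times G\to\Sig_A\times G,\qquad (x,g)\mapsto(\te x,g\psi(x)), \]
and its rate of decay by the difference of the Gurevi\v{c} pressures $P(\te)$ and $P(T)$.

Stadlbauer's criterion has two parts, and we prove both. The easier one, Theorem \ref{theo:amenable} below (\cite[Theorem 4.1]{Stadlbauer}), gives $P(T)=P(\te)$ if $G$ is amenable and the system is weakly symmetric. The main one is Theorem \ref{theo:main} (\cite[Theorem 5.4]{Stadlbauer}), which needs no symmetry: if $\te$ has big images and preimages, $\varphi$ is H\"older continuous and summable, and $T$ is transitive, then $P(T)=P(\te)$ forces $G$ to be amenable. The statements are due to Stadlbauer, and our proof of the first is a streamlined form of his. The contribution of this note is the proof of the second.

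Let $\mu$ be the Gibbs measure of the base, $\nu_n$ the law under $\mu$ of the product of the first $n$ increments, and $\|\nu_n\|$ the norm of convolution by $\nu_n$ on $\ell^2(G)$. The Gibbs property makes these norms submultiplicative up to a constant $C$, so it is enough to find one $n$ with $\|\nu_n\|<1/C$. The key observation, Lemma \ref{lem:key}, is that
\[ \limsup_{n\to\infty}\|\nu_n\|\le C^2\|m\| \]
for \emph{every} $k$ and \emph{every} probability measure $m$ on the support of $\nu_k$. Indeed, one can reweight $\mu$ so that the product over a block of length $k$ has law $m$. If the position of the block is chosen at random in a long time interval, then the ergodic theorem shows that $\mu$ hardly changes. Finally, on a non-amenable group, $\|m\|$ can be made arbitrarily small.

The original proof studies the Ruelle operator of $T$. Following Day (\cite{Day}), it extracts a small gain from the uniform rotundity of $\ell^2(G)$. Most of the work lies in accumulating these gains through an inductive pairing of words, with H\"older estimates to keep the distortion smaller than the gain. Jaerisch (\cite{Jaerisch}) built on this to obtain a criterion in terms of the spectral radius. Jaerisch, Rocha and Stadlbauer (\cite{JRS}) gave a more accessible version of the method for full shifts and reached big images and preimages by inducing. For finite alphabets, Coulon, Dal'Bo and Sambusetti (\cite{CDS}) gave a proof by twisted transfer operators, uniform convexity and ultralimits.

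Closest to this note is the proof by Dougall (\cite{Dougall}), which adapts the twisted Patterson--Sullivan measures of Coulon, Dougall, Schapira and Tapie (\cite{CDST}). The idea of combining ergodicity of the base with positivity and with norms of averaging operators on the group is already present in these works. There it is applied to a twisted measure, which first has to be constructed as a limit of weighted vector-valued growth series. Lemma \ref{lem:key} applies the ergodic theorem directly to $\nu_n$, so that no limit object, no transfer operator for $T$ and no inducing are needed. The papers just mentioned also go further in other directions, such as graph extensions, uniform gaps and strongly positively recurrent potentials, which we do not pursue.

Besides the mean ergodic theorem, we quote two classical results, both also quoted in \cite{Stadlbauer}: the existence of the Gibbs measure of the base, and Kesten's theorem for independent increments. The part of the latter that is needed for Theorem \ref{theo:main} is reproved in a few lines in Section \ref{sec:nonamenable}.

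\section{Topological Markov chains and Gibbs measures}

Let $I$ be a countable alphabet and $A$ an $I\times I$ matrix of zeros and ones with no zero row. A sequence of letters is \emph{admissible} if $A_{bc}=1$ whenever $c$ follows $b$ in it. We write $\Sig_A$ for the space of one-sided infinite admissible sequences, $\te$ for the left shift and $\cW^n$ for the set of admissible words $w$ of length $|w|=n$. The \emph{cylinder} $[w]$ consists of the elements of $\Sig_A$ that begin with $w$. It is empty if $w$ is not admissible, and it equals $\Sig_A$ for the empty word, the only element of $\cW^0$.

The chain is \emph{topologically transitive} if any letter can be joined to any letter by an admissible path of positive length, and \emph{topologically mixing} if for each pair of letters all large lengths occur. It has the \emph{big images and preimages (b.i.p.) property} if it is mixing and there is a finite set of letters that contains a successor and a predecessor of every letter.

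We fix a letter $a$ throughout. A \emph{loop} is a word $w$ that begins with $a$ and for which $wa$ is admissible. Loops can be concatenated freely, and the loops of length $n$ correspond bijectively to the fixed points of $\te^n$ in $[a]$. A \emph{potential} is a continuous function $\varphi:\Sig_A\to(0,\infty)$. With $\Phi_n:=\prod_{j=0}^{n-1}\varphi\circ\te^j$, its partition functions and its \emph{Gurevi\v{c} pressure} (see \cite{Sarig:1999}) are
\[ Z^n:=\sum_{x\in[a],\ \te^nx=x}\Phi_n(x),\qquad P(\te):=\limsup_{n\to\infty}\frac1n\log Z^n. \]
All arguments below are valid for any choice of $a$.

As in \cite[Section 5]{Stadlbauer}, regularity is imposed on $\log\varphi$. We call $\varphi$ a \emph{H\"older continuous potential} if there are $c>0$ and $r\in(0,1)$ with $|\log\varphi(x)-\log\varphi(y)|\le cr^n$ whenever $x,y\in[w]$, $w\in\cW^n$ and $n\ge1$. We do not require $\log\varphi$ to be bounded. The summability condition is $\|L_\varphi(1)\|_\infty<\infty$, where $L_\varphi(1)(x)=\sum_{\te y=x}\varphi(y)$. These hypotheses will enter only through the following result.

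\begin{theorem}[Mauldin--Urba\'nski \cite{MU}, Sarig \cite{Sarig:2003}]\label{theo:Gibbs}
Let $(\Sig_A,\te)$ have the b.i.p.\ property and let $\varphi$ be a H\"older continuous potential with $\|L_\varphi(1)\|_\infty<\infty$. Then $P(\te)$ is finite, and there are an ergodic $\te$-invariant probability measure $\mu$ and $B\ge1$ such that
\begin{equation}\label{eq:Gibbs}
B^{-1}\mu([w])\le e^{-nP(\te)}\Phi_n(x)\le B\,\mu([w])\qquad\text{for all } n\ge1,\ w\in\cW^n,\ x\in[w].
\end{equation}
\end{theorem}

In particular, $\mu([w])>0$ for all admissible $w$. Since $\Phi_{n+k}=\Phi_n\cdot\Phi_k\circ\te^n$, three applications of \eqref{eq:Gibbs} show that, with $C:=B^3$,
\begin{equation}\label{eq:quasi}
\mu([uv])\le C\,\mu([u])\,\mu([v])\qquad\text{for all words } u,v.
\end{equation}

\section{Group extensions and convolution operators}

Let $G$ be a countable group and $\psi:I\to G$ a map. For a word $w=w_1\ldots w_n$, put $\psi(w):=\psi(w_1)\cdots\psi(w_n)$, and let $\psi_n:\Sig_A\to G$ take the value $\psi(w)$ on $[w]$, for $w\in\cW^n$. The \emph{$G$-extension} $T(x,g):=(\te x,g\psi_1(x))$ is a topological Markov chain with alphabet $I\times G$. Its partition functions and pressure, at the letter $(a,\id)$ and for the lift of $\varphi$, are
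\[ \cZ^n:=\sum_{x\in[a],\ \te^nx=x,\ \psi_n(x)=\id}\Phi_n(x),\qquad P(T):=\limsup_{n\to\infty}\frac1n\log\cZ^n. \]
Clearly $P(T)\le P(\te)$. If $T$ is topologically transitive, then $(b,\psi(b)^{-1})$ can be joined to $(c,g)$ in at least two steps, that is,
\begin{equation}\label{eq:transitive}
\text{for all $b,c\in I$, $g\in G$ there is a non-empty word $u$ with $buc$ admissible and $\psi(u)=g$.}
\end{equation}
Taking $b=c=a$, we see that every element of $G$ is $\psi(w)$ for some loop $w$.

We identify finite measures on $G$ with elements of $\ell^1(G)$. For $m\in\ell^1(G)$, let $\|m\|$ be the norm of the operator $h\mapsto m*h$ on $\ell^2(G)$. We will use freely that
\[ |m(g)|\le\|m\|\le\|m\|_1,\qquad \|m*m'\|\le\|m\|\,\|m'\|,\qquad 0\le m\le m'\ \Longrightarrow\ \|m\|\le\|m'\|. \]
The last property follows from $|m*h|\le m'*|h|$.

The group $G$ is \emph{amenable} if it satisfies F{\o}lner's condition: for each finite $K\subset G$ and $\epsilon>0$ there is a finite $F\subset G$ with $\sum_{g\in K}|gF\triangle F|<\epsilon|F|$. We need Kesten's theorem in the following form.

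\begin{theorem}[Kesten \cite{Kesten:a,Kesten:b}]\label{theo:Kesten}
Let $G$ be a countable group.
\begin{enumerate}
\item[(i)] If $G$ is amenable, then $\limsup_k m^{*k}(\id)^{1/k}=1$ for every finitely supported probability measure $m$ with $m(g)=m(g^{-1})$ for all $g$.
\item[(ii)] If $G$ is not amenable, then $\|m\|<1$ for some finitely supported probability measure $m$.
\end{enumerate}
\end{theorem}

\section{Extensions by amenable groups}

This section is not used in the next one. The extension is \emph{symmetric} if $I$ carries an involution $b\mapsto b^\dagger$ such that $\psi(b^\dagger)=\psi(b)^{-1}$ and such that $c^\dagger b^\dagger$ is admissible whenever $bc$ is. Put $(w_1\ldots w_n)^\dagger:=w_n^\dagger\ldots w_1^\dagger$. The potential is \emph{weakly symmetric} if there are constants $D_n\geq 1$ with $D_n^{1/n}\to1$ such that $\Phi_n(x)\le D_n\Phi_n(y)$ for all $w\in\cW^n$, $x\in[w]$ and $y\in[w^\dagger]$. As in \cite{Stadlbauer}, we compare $T$ with symmetric random walks whose steps are long words.

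\begin{theorem}\label{theo:amenable}
Let $T$ be a topologically transitive, symmetric $G$-extension of $(\Sig_A,\te)$ and let $\varphi$ be weakly symmetric. If $G$ is amenable, then $P(T)=P(\te)$.
\end{theorem}

\begin{proof}
For $w\in\cW^n$, let $q(w)=q(w^\dagger)$ be the infimum of $\Phi_n$ on $[w]\cup[w^\dagger]$. Applying weak symmetry twice gives $q(w)\le\Phi_n\le D_n^2\,q(w)$ on $[w]$, and in particular $q(w)>0$. By \eqref{eq:transitive}, there are admissible words $s=aua^\dagger$ and $t$ such that $a^\dagger ta$ is admissible and $\psi(s)=\psi(t)=\id$. Put $l:=|s|+|t|$ and $c:=q(s)q(t)$.

Let $V$ be a finite non-empty set of loops of length $n$, and put $m:=\sum_{v\in V}q(v)\delta_{\psi(v)}$ and $\check m(g):=m(g^{-1})$. For $v,w\in V$, the word $vsw^\dagger t$ is a loop of length $2n+l$ on which $\psi$ takes the value $\psi(v)\psi(w)^{-1}$. Summing over the concatenations of $k$ such loops, we get
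\[ \cZ^{k(2n+l)}\ge c^k\,(m*\check m)^{*k}(\id). \]
The measure $m*\check m$ is symmetric and has mass $\|m\|_1^2$, so Theorem \ref{theo:Kesten}(i) gives $e^{(2n+l)P(T)}\ge c\|m\|_1^2$. Letting $V$ exhaust the loops of length $n$, we obtain
\[ e^{(2n+l)P(T)}\ge c\,D_n^{-4}(Z^n)^2 . \]
Now take logarithms, divide by $2n+l$ and pass to the upper limit to get $P(T)\ge P(\te)$.
\end{proof}

\section{Extensions by non-amenable groups}\label{sec:nonamenable}

We first check that measures of small norm can be realised on words of a single length.

\begin{lemma}\label{lem:small}
Let $T$ be topologically transitive and $G$ non-amenable. For each $\epsilon>0$ there are $k\in\N$ and a probability measure $m$ supported in $\psi(\cW^k)$ with $\|m\|\le\epsilon$.
\end{lemma}

\begin{proof}
Fix a loop $z$ with $\psi(z)=\id$ and put $p:=|z|$. A high convolution power $m_0$ of the measure in Theorem \ref{theo:Kesten}(ii) is finitely supported and satisfies $\|m_0\|\le\epsilon/p$. For each $g\in\supp m_0$ choose a loop $w_g$ with $\psi(w_g)=g$. By appending copies of $z$, we arrange that all the lengths $|w_g|$ lie among $p$ consecutive integers. For one of these integers $k$, the set $\{g:|w_g|=k\}$ has $m_0$-measure at least $1/p$. The normalised restriction $m$ of $m_0$ to this set satisfies $m\le p\,m_0$, and so $\|m\|\le\epsilon$.
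\end{proof}

Given a probability measure $\mu$ on $\Sig_A$, let
\[ \nu_n:=\sum_{w\in\cW^n}\mu([w])\,\delta_{\psi(w)} \]
be the law of $\psi_n$, with $\nu_0=\delta_{\id}$. The point of the next lemma is that its constant depends neither on $k$ nor on how unlikely the words representing $m$ are.

\begin{lemma}\label{lem:key}
Let $\mu$ be an ergodic $\te$-invariant probability measure satisfying \eqref{eq:quasi}. Then, for every $k\in\N$ and every probability measure $m$ with $\supp m\subset\supp\nu_k$,
\[ \limsup_{n\to\infty}\|\nu_n\|\le C^2\|m\|. \]
\end{lemma}

\begin{proof}
Put $f:=(m/\nu_k)\circ\psi_k$, where $0/0:=0$. This function takes a constant value $f(v)\ge0$ on $[v]$ for each $v\in\cW^k$, and
\[ \sum_{v\in\cW^k}f(v)\,\mu([v])\,\delta_{\psi(v)}=m,\qquad\text{so that}\quad\int f\,d\mu=1. \]
For $0\le j<n$, let $\eta_{n,j}$ be the image of the measure $(f\circ\te^j)\,d\mu$ under $\psi_{n+k}$. Using \eqref{eq:quasi} twice,
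\[ \eta_{n,j}=\sum_{u\in\cW^j,\ v\in\cW^k,\ w\in\cW^{n-j}}f(v)\,\mu([uvw])\,\delta_{\psi(u)\psi(v)\psi(w)}\ \le\ C^2\,\nu_j*m*\nu_{n-j}. \]
As $\nu_j$ and $\nu_{n-j}$ are probability measures, it follows that $\|\eta_{n,j}\|\le C^2\|m\|$. Taking the image of a signed measure does not increase its total variation, and therefore
\[ \|\nu_{n+k}\|\le C^2\|m\|+\Big\|\nu_{n+k}-\frac1n\sum_{j=0}^{n-1}\eta_{n,j}\Big\|_1
\le C^2\|m\|+\int\Big|1-\frac1n\sum_{j=0}^{n-1}f\circ\te^j\Big|\,d\mu . \]
The integral tends to $0$ by the mean ergodic theorem in $L^1(\mu)$.
\end{proof}

The main theorem now follows by submultiplicativity.

\begin{theorem}\label{theo:main}
Let $(\Sig_A,\te)$ have the b.i.p.\ property, let $\varphi$ be a H\"older continuous potential with $\|L_\varphi(1)\|_\infty<\infty$, and let $T$ be a topologically transitive $G$-extension. If $P(T)=P(\te)$, then $G$ is amenable.
\end{theorem}

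\begin{proof}
Suppose that $G$ is not amenable, and let $\mu$ be the measure of Theorem \ref{theo:Gibbs}. Then $\supp\nu_k=\psi(\cW^k)$ for all $k$, so Lemmas \ref{lem:small} and \ref{lem:key} give $\|\nu_n\|\to0$. Fix $n\geq 1$ with $\rho:=C\|\nu_n\|<1$. For $N=rn+s$ with $0\le s<n$, the estimate \eqref{eq:quasi} gives $\nu_N\le C^r\,\nu_n^{*r}*\nu_s$, and hence
\begin{equation}\label{eq:decay}
\sup_{g\in G}\nu_N(g)\le\|\nu_N\|\le\rho^{\lfloor N/n\rfloor}.
\end{equation}
Each cylinder of length $N$ contains at most one fixed point of $\te^N$, so $\cZ^N\le Be^{NP(\te)}\nu_N(\id)$ by \eqref{eq:Gibbs}. Therefore
\[ P(T)\le P(\te)+\frac1n\log\rho<P(\te).\qedhere \]
\end{proof}

For completeness, we recall the standard derivation of Theorem \ref{theo:Kesten}(ii), the only fact about non-amenable groups used above. If F{\o}lner's condition fails, there are $\epsilon>0$ and a finite set $K\ni\id$ with $\sum_{g\in K}|gF\triangle F|\ge\epsilon|F|$ for all finite $F$. Let $h\ge0$ be a unit vector in $\ell^2(G)$ and $h_g:=\delta_g*h$. Take $F=\{h^2>t\}$, integrate over $t>0$ and apply the Cauchy--Schwarz inequality to get
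\[ \epsilon\le\sum_{g\in K}\|h_g^2-h^2\|_1\le2\sum_{g\in K}\|h_g-h\|_2 . \]
Thus $\|h_g-h\|_2\ge\kappa:=\epsilon/(2|K|)$ for some $g\in K\setminus\{\id\}$, and then $\|h_g+h\|_2\le\sqrt{4-\kappa^2}$. Since the norm of convolution by a positive measure can be tested on non-negative vectors, the uniform distribution on $K$ has norm at most $(|K|-2+\sqrt{4-\kappa^2})/|K|<1$.

\paragraph{Stationary increments}
The derivation of \eqref{eq:decay} used only that $\mu$ is invariant, ergodic, positive on non-empty cylinders and subject to \eqref{eq:quasi}. It therefore also proves the following statement, in which no potential and no continuity assumption appear.

\begin{theorem}
Let $T$ be a topologically transitive extension of $(\Sig_A,\te)$ by a non-amenable group $G$. Let $\mu$ be an ergodic $\te$-invariant probability measure of full support which satisfies \eqref{eq:quasi} for some $C\ge1$. Then
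\[ \limsup_{n\to\infty}\ \sup_{g\in G}\ \mu(\{x:\psi_n(x)=g\})^{1/n}<1. \]
\end{theorem}

\end{document}
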